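# The Exact Trade-off Between Time and I/Os for the Planar Maxima and Convex Hull Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, how many I/Os a deterministic algorithm needs to compute the maxima or the convex hull of $N$ planar points in $O(Nf(H))$ time. Here $H$ is the output size and $f$ is any nondecreasing function that is at least logarithmic. We make no tall cache assumption. Afshani, Brodal and Sitchinava [ICALP 2026] proved that optimal time forces an inverse Ackermann number of passes over the input. We show that the cost can be much larger: if the memory holds a constant number of blocks, optimal time can force $\Theta(\log\log\log H)$ passes where $O(1)$ would otherwise suffice. Our lower bounds hold for algebraic computation trees, whose tests may have unbounded degree and may involve all points in internal memory. The earlier bound covered comparisons for maxima and constant-size predicates for convex hulls. One algorithm matches our lower bounds for both problems.

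## 1 Introduction

We consider the planar maxima and convex hull problems when the input resides in external memory and both running time and I/Os are counted. Each cost has long been understood on its own. Afshani, Brodal and Sitchinava [1] recently discovered that the two conflict: no deterministic output-sensitive algorithm is optimal in both. We determine the exact size of this conflict, and show that it persists in the algebraic models normally used for geometric lower bounds.

**Models of computation.** In the external memory model [2], the internal memory holds $M$ points and one I/O transfers a block of $B$ points. Let $n=N/B$ and $m=M/B$. We assume only that $N\ge M$ and that $m$ is an integer exceeding a fixed constant. Inputs are sets of distinct points. Logarithms are binary, and $\log_m x$ stands for $\max\{1,\log x/\log m\}$.

For the lower bounds, an algorithm for given $N,M,B$ is a finite tree whose leaves name the output points. It has two kinds of operations.

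- An *I/O* reads a block, possibly evicting points, or writes copies of at most $B$ resident points to a block.
- A *step* evaluates a real polynomial of degree at most a constant $\Delta$, in any number of coordinates and results of earlier steps, and branches on the sign. Expanded as a polynomial in the input, the result may involve only points currently in internal memory.

Time is the number of steps, and all other bookkeeping is free. This model combines algebraic computation trees [5] with Erickson's external algebraic decision trees [9]. Since results can be reused, tests can have exponential degree. Division is simulated by keeping numerators and denominators. Our upper bound runs on a real RAM and uses only constant-size predicates.

**Prior results.** Both problems take $\Theta(N\log H)$ time [7, 14, 15]. Without a time limit, $O(n\log_m\frac HB)$ I/Os suffice for the hull [11] and for maxima [13]. Arge and Miltersen [4] gave a matching lower bound for the hull.

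Table 1 lists the deterministic bounds of [1]. There $A_s$ is level $s$ of an Ackermann-like hierarchy and $\alpha$ is the inverse of the hierarchy (Section 2.1). Their lower bound allows comparisons for maxima, and polynomials of constant degree on a constant number of points for the hull. Their algorithms are cache-oblivious and need a tall cache, $M\ge B^{1+\varepsilon}$. They also give a randomized algorithm with optimal time and optimal expected I/Os.

| Time | I/Os | Notes |
|---|---|---|
| unrestricted | $\Theta(n\log_m\frac HB)$ | [4, 11, 13] |
| $O(N\log H)$ | $O(n(\log_mH+\alpha(\min\{H,m\})))$ | [1], tall cache |
| $O(NA_s(H))$ | $\Omega(n(\alpha(\min\{H,\sqrt{N/M}\})-s))$ | [1], constant-size tests |
| $O(Nf(H))$ | $\Theta(n\beta_f)$ | new, any cache, algebraic trees |

*Table 1: Deterministic bounds for both problems.*

**Our contributions.** A *budget* is a nondecreasing integer function $f$ with $f(h)\ge\log 2h$. Let $f^*(x)$ be the number of iterations of $h\mapsto4^{f(h)}$ needed to get from $1$ to at least $x$. Let $\alpha_f$ be the inverse of the Ackermann-like hierarchy built on this map. Define

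$$\beta_f=\log_m\frac HB+\alpha_f\Big(\min\Big\{H,\frac NM\Big\}\Big)+\log_m\min\Big\{f^*(H),\frac NM\Big\}.$$

**Theorem 1.** *For every budget $f$, the following hold for both problems.*

*(a) A deterministic algorithm that does not know $H$ takes $O(Nf(H))$ time and $O(n\beta_f)$ I/Os.*

*(b) Suppose an algorithm makes at most $cNf(H')$ steps on every input of $N$ points with output size $H'$. Then for every $3\le H\le N$ it makes $\Omega(n\beta_f)$ I/Os on some input with output size at most $H$.*

The hidden constants depend only on $c$ and $\Delta$, so $f$ may depend on $N$, $M$ and $B$. The RAM version of (a) assumes that $f(h)$ can be evaluated in $O(f(h))$ time.

**Corollary 2.**

*(i) With $O(N\log H)$ time, the I/O complexity is*
$$\Theta\Big(n\Big(\log_m\tfrac HB+\alpha\big(\min\{H,\tfrac NM\}\big)+\log_m\min\{\log\log H,\tfrac NM\}\Big)\Big).$$
*For constant $m$, $H=B$ and $N\ge M^2$, this is $\Theta(n\log\log\log H)$.*

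*(ii) With a tall cache and $O(NA_s(H))$ time, it is $\Theta(n(\log_mH+\max\{0,\alpha(\min\{H,\frac NM\})-s\}))$.*

*(iii) For constant $m$ and $N\ge M^2$, an I/O-optimal algorithm with $O(N(\log H+t))$ time, $t\ge1$, has $t=\Omega(\log M)$.*

So the lower bound of [1] is tight at every level $s$ when the cache is tall, but it is not tight in general. The last term of $\beta_f$ is new, and it dominates only when the memory holds very few blocks. Like [1, 9], we require the points in a test to be in internal memory. We do not know whether the lower bounds survive without this indivisibility assumption.

**Summary of our approach.** As in [1], our algorithm lets the number of output points found so far decide how much time it may spend. We separate pruning, which can use $\Theta(M)$ slabs, from distribution, which can create only $O(m)$ subproblems at a time.

From [1] we also take an adversary that works in epochs, and the idea that one unexamined point may hide all the structure around it. Their adversary resolves each test by moving the points involved, which is too costly when a test involves many points. We resolve a whole epoch at once, by counting connected components (Lemma 6). Two policies for ending the epochs give the second and third terms of $\beta_f$. The first term is known in other models, and we include a short proof for ours.

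## 2 Preliminaries

Medians can be found in linear time and I/Os [6]. Merging $\rho$ sorted runs of total length $s$ takes $O(s\log2\rho)$ time. We also use the following bound.

**Lemma 3 (Ben-Or [5]).** *A subset of $\mathbb R^d$ defined by polynomial equations and $g$ polynomial inequalities, strict or not, all of degree at most $D\ge2$, has at most $D(2D-1)^{d+g-1}$ connected components.*

### 2.1 Ackermann-like Functions and Their Inverses

A superscript $(i)$ denotes $i$-fold iteration. Put

$$F(h)=F_0(h)=4^{f(h)}\ge4h^2,\qquad F_{j+1}(h)=F_j^{(h+1)}(h).$$

Then $f^*(x)=\min\{i:F^{(i)}(1)\ge x\}$ and $\alpha_f(x)=\min\{j:F_j(1)\ge x\}$. For $i\ge1$, the definitions give

$$f(F(h))\ge2f(h),\qquad F^{(i)}(h)\ge2^{2^if(h)},\qquad F_{j+1}\ge F_j\circ F_j.\tag{1}$$

If $f^*(x)\le y$ then $x\le F_1(\lceil y\rceil)$. Hence

$$f^*(x)\le y\quad\Longrightarrow\quad\alpha_f(x)\le\alpha_f(y)+2.\tag{2}$$

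The hierarchy $A_j$ of [1] obeys the same recursion with $A_1(h)=2^h$, and $\alpha(x)=\min\{j:A_j(1)\ge x\}$. Corollary 2 follows from Theorem 1 with three budgets.

- For $f(h)=\lceil\log2h\rceil$ we have $F(h)\le16h^2$. Thus $f^*(x)=\log\log x\pm O(1)$ and $\alpha_f=\alpha\pm O(1)$.
- For $f=A_s$ we have $A_s\le F\le A_{s+2}$, so $\alpha_f=\max\{0,\alpha-s\}\pm O(1)$. With a tall cache, the first term of $\beta_f$ absorbs the third.
- For $f(h)=\lceil\log2h\rceil+t$ we have $\log F^{(i)}(1)=O(2^it)$. I/O-optimality at $H=M$ forces $f^*(M)=O(1)$, so $t=\Omega(\log M)$.

## 3 Upper Bound for Planar Maxima and Convex Hull

We treat maxima and upper hulls together; lower hulls are symmetric. For each real $t$, rank the points as follows.

- For the upper hull, rank by $y+tx$, breaking ties in favour of smaller $x$.
- For maxima, points with $x\ge t$ outrank all others and are ranked lexicographically by $(y,x)$. The others are ranked by $(x,y)$.

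The *leader* of a set $S$ at $t$ is its highest-ranked point. As $t$ grows, the leader runs through the output points of $S$ from left to right. Each leads on an interval, whose finite endpoints we call *breakpoints*. The leader of $S$ at $t$ also leads every subset that contains it.

The *size* of a subproblem is its number of points minus one, since neighbouring subproblems will share a point. A set is *small* if it has at most $M/C_0$ points, for a suitable constant $C_0$. Small sets are processed in internal memory, and the I/O bounds below refer to the other sets. Let $\mu=\lfloor m/C\rfloor\ge2$, where $C$ is much larger than all other constants in this section.

### 3.1 Pruning

The I/O bound in the next lemma is due to Hu et al. [13]. We give a proof because we also need the time bound.

**Lemma 4.** *There is a constant $\gamma$ with the following property. Let $k=O(\mu B)$, and let $s\ge k$ distinct keys be given in $O(s/k)$ sorted runs. In $O(s)$ time and $O(s/B)$ I/Os we can find keys $t_1\le\dots\le t_k$ such that the rank of $t_i$ is within $\gamma s/k$ of $is/k$.*

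*Proof.* If $s\le16k$, merge the runs. Otherwise cut the keys into chunks of $4k$ and sort each chunk by merging, in $O(s)$ time overall. Let $Y$ consist of every fourth key of each chunk. The rank of any key differs by $O(s/k)$ from four times its rank in $Y$.

Split $Y$ stably at its median and recurse on both halves. Each half has at most $s/8+1$ keys, in at most $\lceil s/4k\rceil$ runs. Let $t_i$ be answer number $2i$ of the lower half if $2i\le k$, and answer number $2i-k$ of the upper half otherwise. The error is at most
$$4\gamma(s/8+1)/k+O(s/k)\le\tfrac34\gamma s/k+O(s/k),$$
which is at most $\gamma s/k$ for large $\gamma$. Both costs obey $T(s)=2T(s/8+1)+O(s)$, up to the factor $1/B$. ∎

The procedure Prune combines grouping [7] with pruning by slopes [8].

**Lemma 5.** *There is a constant $C_1$ with the following property. Let $\kappa\le\mu B$, and let $S$ have size $s\ge C_1\kappa$ and be stored as $\rho$ runs sorted by $x$. In $O(s\log(2+\rho\kappa/s))$ time and $O(s/B)$ I/Os, Prune$(S,\kappa)$ does the following.*

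- *It finds distinct output points $q_0,\dots,q_\ell$ of $S$ from left to right, including the first and the last, with $\ell=O(\kappa)$.*
- *It discards non-output points so that, apart from $q_0$, only the slabs $x(q_{i-1})<x\le x(q_i)$ contain points, at most $s/(2\kappa)$ each.*
- *It stores the survivors as $O(s/\kappa)$ sorted runs.*

*Proof.* Let $k=C_1\kappa$ and cut $S$ into groups of $k$ consecutive points. Sort each group by merging. By concavity of the logarithm this takes the stated time, and everything else will take $O(s)$ time.

Scan each group to find its output points and their intervals, and discard its other points. The breakpoints of a group form a sorted run, which we pad with $+\infty$ to the length of the group. Apply Lemma 4 to these keys, breaking ties by position, and put $t_0=-\infty$ and $t_{k+1}=+\infty$. Each open gap $(t_{i-1},t_i)$ contains at most $(2\gamma+1)(s+1)/k$ breakpoints.

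Find the leader $p_i$ of $S$ at every $t_i$ by merging each group with the thresholds. The distinct leaders are the $q_j$. In one more scan, keep the leaders. Keep any other point $p$ only if, for some $i$, we have $x(p_{i-1})<x(p)<x(p_i)$ and the interval of $p$ in its group meets $(t_{i-1},t_i)$.

An output point other than the $p_i$ leads $S$ somewhere inside a gap, so it is kept. In one slab, a group keeps at most one point more than it has breakpoints in the corresponding gap. So a slab keeps at most $(2\gamma+4)(s+1)/k$ points, which is at most $s/(2\kappa)$ for large $C_1$. ∎

### 3.2 The Algorithm

The algorithm has a global counter $h$, initially $1$.

```
Solve(S)
1  s ← size of S;  κ ← min{F(h), μB}
2  repeat
3      if the size of S is below C₁κ: sort and scan S, report, and return
4      Prune(S, κ), obtaining q₀, …, q_ℓ
5  until ℓ > κ
6  h ← κ;  r ← min{κ, μ}
7  greedily merge consecutive slabs into subproblems of size at most s/(2r)
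8  write the subproblems to separate files and call Solve on each in turn
```

Each subproblem includes the point $q_i$ on its left boundary. Its output is therefore exactly the part of the global output between its two ends, and the algorithm is correct.

A call *branches* if it reaches line 6. It has then found more than $\kappa$ output points, so $h\le H$ always holds. Also, $h$ never decreases. A call has $O(r)$ children, of total size at most $s$. Every repetition of the loop halves the size.

So a call costs $O(s/B)$ I/Os, and its time is bounded as for its first call to Prune. To see the latter, note that a later round of size $s'$, following one of size $s''$, takes $O(s'\log(2+s''/s'))=O(s'')$ time.

### 3.3 Proof of Theorem 1(a)

For the I/O bound, it suffices to show that the calls on sets that are not small have total size $O(N\beta_f)$. A call is *saturated* if it has $\kappa=\mu B$. All later calls are then saturated too.

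**Saturated calls.** Consider a topmost saturated call, of size $s$. At each depth below it, at most $H/(\mu B)$ calls branch. Calls at depth $j$ have size at most $s/(2\mu)^j$. The total size at depth $j+1$ is thus at most $s\min\{1,H/(\mu B(2\mu)^j)\}$. Hence all saturated calls have total size $O(N\log_m\frac HB)$.

**Unsaturated calls.** We adapt the analysis of [1]. Let
$$G_0=F,\qquad G_{j+1}(h)=G_j^{(\min\{h,\mu\}+1)}(h).$$
Fix a threshold $\theta$. A call is *early* if it is unsaturated and starts with $h<\theta$.

*Claim.* Suppose a call of size $s$ starts with counter $h$ and ends with counter $h'$, where $\min\{h',\theta\}<G_j(h)$. Then the early calls in its subtree have total size at most $(2j+1)s$.

We use induction on $j$ and then on $s$, and may assume that the call is early. For $j=0$, branching sets the counter to $F(h)$. Then $\theta<F(h)$, so no child is early.

For $j+1$, call a child *heavy* if it violates the hypothesis for $j$. If there were more than $\min\{h,\mu\}$ heavy children, we would have $\min\{h',\theta\}\ge G_{j+1}(h)$. So there are at most $r$ of them, and they have total size at most $s/2$. Every child satisfies the hypothesis for $j+1$. The total is therefore at most
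$$s+(2j+3)\tfrac s2+(2j+1)\tfrac s2=(2j+3)s,$$
which proves the claim.

By induction, $G_j(h)\ge\min\{F_j(h),\mu\}$ for all $h$, and $G_j(h)\ge F^{(\mu^j)}(h)$ for $h\ge\mu$. Since $G_{j+1}(1)=G_j(G_j(1))$, we get $G_{j+1}(1)>\theta$ once $j\ge\alpha_f(\min\{\theta,\mu\})$ and $\mu^j>f^*(\theta)$. So the early calls have total size
$$O\big(N(\alpha_f(\theta)+\log_mf^*(\theta))\big).$$

If $f^*(H)\le N/M$, take $\theta=H+1$. Then every unsaturated call is early, and (2) gives the bound $O(N\beta_f)$.

Otherwise $H>N/M$, and we take $\theta=\min\{\mu,\lceil N/M\rceil\}$. The early calls have total size $O(N(1+\alpha_f(N/M)))$. A call that starts with $h\ge\theta$ divides sizes by at least $2\theta$. After $O(\log_m\frac NM)$ levels of such calls, all sets are small. Again the total is $O(N\beta_f)$.

**Time.** An unsaturated call or a topmost saturated call takes $O(\log\kappa)=O(f(h))$ time per point. Along a branch of the recursion, $f(h)$ at least doubles after each unsaturated call, by (1). These calls therefore take $O(Nf(H))$ time in total.

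Now consider a saturated call of size $s$ that branches. Each child is stored as $O(s/\kappa)$ runs, so a child of size $s'$ takes $O(s'\log(2+s/s'))$ time. Over the $O(\mu)$ children this is $O(s\log m)$. Such a call exists only if $H>\mu B$. The total is therefore $O(N\log m\cdot\log_mH)=O(N\log H)$. ∎

## 4 Lower Bound for Planar Maxima and Convex Hull

Fix an algorithm $\mathcal A$ as in Theorem 1(b). Constants in this section may depend on $c$ and $\Delta$.

Every non-output point must be read, since otherwise we could move it far to the upper right without changing the run. So $\mathcal A$ needs $\Omega(n)$ I/Os, and it suffices to prove each term of $n\beta_f$ up to an additive $O(n)$.

### 4.1 Resolving Tests

A *$T$-partition* of $\mathbb R^d$ is a partition into at most $3^T$ parts. Each part is defined by prescribing the signs of some of the values of a straight-line program, which has at most $T$ steps of degree at most $2\Delta$. Write $[k]=\{1,\dots,k\}$.

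The next lemma says that we can put almost all coordinates on a grid and still leave room to move every coordinate. We prove it in Section 4.7.

**Lemma 6.** *Consider a $T$-partition of $\mathbb R^d$. Let $k\ge2$ and $r>0$, and let $Z\subseteq[k]^d$ have at least $(k/2)^d$ elements. Then some part that is an open set contains a point $a+\delta$, where $a\in Z$, $\delta\in[0,r]^d$, and $\delta$ has at most $1+O((T+d)/\log k)$ nonzero entries.*

### 4.2 Embedding the Grid in the Plane

**Definition 7 (Sites).** A *site* is a point $v$ with a disc $R_v$ centred at it, its *cell*, and a non-vertical segment in $R_v$ with midpoint $v$, its *base*. For maxima the base is horizontal. The ends of the base are the *sentinel positions*. A point of $R_v$ is *buried at $v$* if it lies vertically below an interior point of the base.

The *territory* $\Pi_v$ depends on the problem. For the hull, it is the part of the strip $|x|\le3$ strictly above the line through the base. For maxima, it is the open quadrant above and to the right of the left end of the base.

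The *root site* is the origin, with the unit disc as its cell and a horizontal base. Until Section 4.6, every input consists of two *anchors* $(\pm3,-3)$ and points in the unit disc.

**Observation 8.** *If both sentinel positions of $v$ are occupied, then no point buried at $v$ is an output point. If $\Pi_v$ contains an input point, then it contains an output point.*

**Lemma 9.** *Let $v$ be a site, let $U\subseteq R_v$ be a disc centred at $v$, and let $k\ge2$. There are a guard position $g_v$, a quadratic homeomorphism $\phi_v$ of the plane, and $k^2$ child sites $\phi_v(a)$, $a\in[k]^2$, with these properties.*

*(i) The point $g_v$ and the children's cells lie in $U\cap\Pi_v$. The children's territories lie in $\Pi_v$.*

*(ii) The cell of each child avoids the territories of the other children.*

*(iii) If $g_v$ and the sentinel positions of $v$ are occupied, then no point in a child's cell is an output point.*

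*(iv) For all sufficiently small nonzero $\delta\in\mathbb R^2_{\ge0}$, the point $\phi_v(a+\delta)$ is buried at $\phi_v(a)$.*

*Proof.* Use coordinates in which $v$ is the origin and its base is horizontal. For the hull this may take a vertical shear, which preserves the problem. Choose $\lambda>0$ small, then $\tau>0$ much smaller, and then the children's cells smaller still. Put
$$g_v=(\lambda,2\lambda),\qquad\phi_v(\xi,\eta)=\Big(\tau u,\ \lambda-\tau^2\Big(u^2+\frac\eta{4k}\Big)\Big),\quad\text{where }u=k\xi+\eta.$$
For the hull, give the child with parameters $u_0,\eta_0$ a base of slope $\tau(\frac12-2u_0)$.

As $\tau\to0$, the children tend to $(0,\lambda)$ and their base lines tend to $y=\lambda$. The point $(0,\lambda)$ lies in $\Pi_v$ and is strictly dominated by $g_v$. It is also interior to the triangle spanned by $g_v$ and the sentinel positions. This gives (i) and (iii).

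Distinct grid points have distinct integers $u$. For maxima, the children descend strictly from left to right, and near the grid the height of $\phi_v$ decreases in both $\xi$ and $\eta$. This gives (ii) and (iv).

For the hull, $\phi_v(\xi,\eta)$ lies below the base line of the child with parameters $u_0,\eta_0$ by the amount
$$\tau^2\Big((u-u_0)^2+\frac{u-u_0}2+\frac{\eta-\eta_0}{4k}\Big).$$
At any other grid point, the bracket is at least $\frac12-\frac14$. It is also positive whenever $u>u_0$ and $\eta\ge\eta_0$. This gives (ii) and (iv). ∎

### 4.3 Adversarial Strategy

The adversary works in epochs. After epoch $i$, it has built levels $0,\dots,i$ of a tree of sites and has fixed a node $\pi_i$ of $\mathcal A$. Every site on level $i-1$ has $k_i^2$ children. Let $K_i$ be the number of sites on level $i$, and let $h_i=64K_i$. Given $\varepsilon_i\in(0,1)$ and a large constant $C_2$, we set
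$$k_i=2^{\lceil C_2f(h_{i-1})/\varepsilon_i\rceil}.$$
Then $\log h_i=O(f(h_{i-1})/\varepsilon_i)$, so (1) gives
$$h_i\le F^{(t)}(h_{i-1})\quad\text{for some }t=O(\log(2/\varepsilon_i)).\tag{3}$$

A point is *dead* if its position is final, and *live* otherwise. Dead points are anchors, sentinels, guards or buried points, and we keep them distinct. After epoch $i$, every live point sits on a level-$i$ site whose sentinel positions are occupied. Initially, four points are the anchors and the root's sentinels, all others are live on the root site, and $\pi_0$ is the root of $\mathcal A$.

**Invariant 10.** *There is an $r_i>0$, smaller than the radii of the level-$i$ cells, such that $\mathcal A$ reaches $\pi_i$ on every input obtained from the configuration after epoch $i$ by moving each live point by less than $r_i$.*

Everything later done at a level-$i$ site happens inside its open disc of radius $r_i$. In particular, all later configurations reach $\pi_i$.

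**Boxes.** Some sites are *open boxes*, and every live point is at or below exactly one of them. Initially the root is the only one. A box on level $j$ is opened at the end of epoch $j$, and its *members* are the points then live on it. A member is *fresh* if it has not been in internal memory at any step since. A step *exhausts* a box if no member would be fresh after it.

**Epochs.** The points are divided, once and for all, into $b$ *bundles*. Epoch $i$ has four stages, with $k=k_i$.

1. Apply Lemma 9 to each site $v$ on level $i-1$. If $v$ has fewer than $2k^2$ live points, bury them at $v$. Otherwise make $2k^2$ of them the sentinels of the children. Divide the other live points of $v$ in each bundle into groups of $k^2$, and bury the leftovers at $v$.

2. Place each grouped point $p$ of $v$ at $\phi_v(z_p)$, where $z_p$ is a pair of variables. Run $\mathcal A$ from $\pi_{i-1}$ under a *policy* that depends only on the path taken. The policy may end the run before any step, and it ends the run when no box is open. If the next step would exhaust an open box $v$, the policy must end the run or *close* $v$. Closing is allowed only on level $i-1$, and it moves a fresh member permanently to $g_v$.

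3. Fix the variables as in Lemma 12 below. This buries a few points and puts the rest on level-$i$ sites. Let $\pi_i$ be the node at which the run ends.

4. Bury the live points below closed boxes. The adversary may also *retire* an open box by burying its live points, or *split* it by replacing it with those level-$i$ descendants that hold live points.

Closing a box does not alter the path so far: the moved member has affected no step of this epoch, and it stays in its disc of radius $r_{i-1}$. The same idea applies to older boxes.

**Lemma 11.** *Suppose all grouped points lie in level-$i$ cells and the run of stage 2 is at node $\pi$. In each of any set of open boxes, move one fresh member anywhere within distance less than $r_j$ of the box, where $j$ is the level of the box. The resulting input also reaches $\pi$.*

*Proof.* Consider a step made in epoch $e\le i$. The moved members of boxes on levels $j<e$ are not in internal memory at this step, so they do not affect its value. Any other moved point belongs to a box on a level $j\ge e$, which requires $e<i$. It stays in the range that Invariant 10 allows after epoch $e$. So the sign is unchanged. ∎

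A point is *lost* if it is one of the four initial dead points, or if it dies in stage 1 or stage 3.

**Lemma 12.** *For every policy, the variables can be fixed so that $\mathcal A$ does not halt during the epoch and Invariant 10 is restored. Each group sends at most one live point to each child.*

*If no box is open after $\ell$ epochs, then the resulting input has output size at most $h_\ell$, and at most $N\sum_i\varepsilon_i+bh_\ell/6$ points have been lost.*

*Proof.* Let $T=\lfloor cNf(h_{i-1})\rfloor+1$. Cut off the run of stage 2 if $\mathcal A$ halts or the path from the root reaches $T$ steps. The possible runs partition the space $\mathbb R^d$ of the variables, where $d\le2N$.

This is a $T$-partition. A path determines which points become guards. After substituting these positions and the maps $\phi_v$, its steps from the root form a straight-line program of degree at most $2\Delta$. We prescribe the signs of the steps after $\pi_{i-1}$.

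Let $Z$ consist of the grid points that send every group bijectively to the children of its site. Since $(k^2)!\ge(k^2/e)^{k^2}$, we have $|Z|\ge(k/2)^d$. Apply Lemma 6 with a small $r$, and take $z=a+\delta$. For large $C_2$, at most $\varepsilon_iN+1$ points have $\delta_p\ne0$. These are buried by Lemma 9(iv), and the other grouped points, except for guards, sit on sites.

The part containing $z$ is open and the $\phi_v$ are homeomorphisms. So small moves of the grouped points do not change the path. This gives Invariant 10, and it lets us make the points distinct in the inputs used next. It remains to show that the run was not cut off.

Suppose the path reached $T$ steps. Move a fresh member of every open box to its guard position. By Lemma 11 the path is unchanged. By Lemma 9(iii), no point in a level-$i$ cell is an output point. By Observation 8, all output points are then anchors, or sentinels or guards of sites on levels less than $i$. There are at most $2+3\sum_{j<i}K_j\le h_{i-1}$ of these, which contradicts the time bound of $\mathcal A$.

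Suppose instead that $\mathcal A$ halted. Some box $v$ is open and has a fresh member $p$. If we bury $p$ near $v$, it is not an output point. Now put $p$ at $g_v$ instead. By Lemma 9(i) and (ii), all other points in $\Pi_v$ lie in the cells of the children of $v$. By Lemma 9(iii) none of them is an output point, so $p$ is one, by Observation 8. By Lemma 11 both inputs reach the same leaf, a contradiction.

The final output size is at most $2+3\sum_{j\le\ell}K_j\le h_\ell$. Stage 1 of epoch $i$ loses at most $(b+2)K_i$ points. The total loss is therefore at most
$$4+\sum_i\big(\varepsilon_iN+1+(b+2)K_i\big)\le N\sum_i\varepsilon_i+2(b+4)K_\ell\le N\sum_i\varepsilon_i+bh_\ell/6.\qquad∎$$

### 4.4 The Ackermann Term

**Lemma 13.** *On some input with output size at most $H$, $\mathcal A$ makes $\Omega(n\,\alpha_f(\min\{H,N/M\}))-O(n)$ I/Os.*

*Proof.* Use one bundle and $\varepsilon_i=2^{-i-3}$. Every box has a *rank*, and the root has rank $\zeta$. The policy ends the run as soon as a step would exhaust an open box, and we pick one such box. If its rank is $1$, we retire it. Otherwise we split it into boxes whose rank is one less.

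By (3) and $i\le h_{i-1}$, there is a constant $C_3\ge1$ with $h_i\le F_{C_3}(h_{i-1})$ for all $i$. We claim that if epochs $i+1,\dots,i'$ all pick boxes of rank at most $\rho$, then
$$h_{i'}\le F_{C_3+2\rho}(h_i).$$

For $\rho=0$ there are no such epochs. For $\rho>0$, no box of rank $\rho$ is opened in these epochs, so at most $h_i$ of them pick one. The sequence thus consists of at most $h_i+1$ pieces. Each piece is a sequence for $\rho-1$ followed by at most one more epoch. By induction and (1), each piece applies at most $F_{C_3+2\rho-1}$, and the claim follows.

So the process ends after some epoch $\ell$, with $h_\ell\le F_{C_3+2\zeta}(64)\le F_{C_3+2\zeta+1}(1)$. Choose the largest $\zeta$ with $C_3+2\zeta+1<\alpha_f(\min\{H,N/M\})$; we may assume $\zeta\ge1$. Then $h_\ell<\min\{H,N/M\}$, and at most $N/2$ points are lost.

Every point that is not lost is a member of $\zeta$ boxes, and their lifetimes contain disjoint sets of I/Os. During the lifetime of a box, all its members appear in internal memory, so all but $M$ of them are read. There are at most $h_\ell<N/M$ boxes. Hence $\mathcal A$ reads at least $\zeta N/2-N$ points, counted with multiplicity. ∎

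As in [1], this bound holds even if an I/O may fetch any $B$ points. The next bound uses blocks.

### 4.5 The Iteration Term

**Lemma 14.** *On some input with output size at most $H$, $\mathcal A$ makes $\Omega(n\log_m\min\{f^*(\min\{H,B\}),N/M\})-O(n)$ I/Os.*

*Proof.* Let $E\ge1$ be an integer. The bundles are the input blocks, so $b\le2n$, and we set $\varepsilon_i=1/(16E)$. The first run ends at once, which gives $K_1\ge E$. In epoch $i>1$, the policy closes the boxes that are about to be exhausted, one at a time. It ends the run when it has closed $\lceil K_{i-1}/E\rceil$ boxes. After every epoch we split all open boxes.

The boxes closed in a full epoch are the ancestors of at least a $1/E$ fraction of every later level. These fractions are disjoint, so no box is open after $\ell\le E+1$ epochs. By (3), $h_\ell\le F^{(C_4E^2)}(1)$ for a constant $C_4$.

Choose the largest $E\le N/M$ with $C_4E^2<f^*(\min\{H,B\})$. If there is none, the lemma is trivial. Then $h_\ell<\min\{H,B\}$, and at most $N/8+N/3<N/2$ points are lost.

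Let $X_i$ consist of the members of the boxes closed in epoch $i$. These sets are disjoint and together contain at least $N/2$ points. Every point of $X_i$ is in internal memory at some moment of epoch $i$.

Each group sends at most one live point to each child. By induction, a level-$i$ site therefore holds at most $B/K_i$ live points from any input block. It follows that $X_i$ contains at most $2B/E$ points from any input block.

We now count I/Os by phases, in the manner of [12]. Let $Q$ be the number of I/Os. Cut each of the epochs $2,\dots,\ell$ into phases of at most $m$ I/Os. This gives $P\le Q/m+E$ phases, and at most $2M$ points appear in internal memory during one phase.

Trace each point of $X_i$ backwards from a phase of epoch $i$ in which it appears. If it was resident when the phase began, go to the previous phase. Otherwise it first arrived in one of at most $m$ blocks read in the phase. If that is an input block, stop; if not, go to the earlier phase that wrote the block. The point appears in every phase of its trace, so all traces together have length at most $2MP$.

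Let $L=\lfloor\log E/(2\log(m+1))\rfloor$. From a given phase, traces of length at most $L$ can reach at most $(m+1)^L\le\sqrt E$ input blocks. So at most $2PB/\sqrt E$ points have such traces. One of two cases holds.

- At least $N/4$ points have traces longer than $L$. Then $P\ge LN/(8M)$.
- At least $N/4$ points have traces of length at most $L$. Then $P\ge n\sqrt E/8\ge LN/(8M)$.

In both cases $Q\ge m(P-E)\ge(L/8-1)n$. ∎

### 4.6 The Distribution Term

The following lemma carries the known bound [4] over to our model. Its proof combines order invariance (compare [9, 16]) with the counting method of [2, 3].

**Lemma 15.** *On some input with output size at most $H$, $\mathcal A$ makes $\Omega(n\log_m\frac HB)-O(n)$ I/Os.*

*Proof.* Assume $H\ge8$ and let $h=\lfloor H/4\rfloor$. Take reals $0<t_0<\dots<t_{2h+2}$ and $w>0$. For a map $\sigma:[N]\to\{0,\dots,2h+2\}$, place point $i$ at
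$$\big(t_{\sigma(i)}-i^2w^2,\ -t_{\sigma(i)}^2-iw\big).$$
Suppose the values $0$ and $2h+2$ are each taken once and $w$ is small. Then, for both problems, the output consists of the lowest-numbered point for each value taken by $\sigma$.

Fix the weak order that $\sigma$ induces on the resident points. The result of a step is then a polynomial in $w$ and in the distinct $t_j$ that occur. Let the $t_j$ grow fast enough, and then take $w$ small enough. The sign of a nonzero result is then that of the lexicographically leading term in the coefficient of the lowest power of $w$. Since $\mathcal A$ is finite, one choice works for all steps. So the path is determined by the *history*, meaning the sequence of weak orders of the resident points.

Fix $\sigma(j+1)=2j$ for $0\le j\le h+1$. Let the other $N'\ge N/2$ points, which we call *free*, take arbitrary values in $\{2,4,\dots,2h\}$. The output size is $h+2\le H$.

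Link two points if they have the same value and are resident together at some time. Suppose some connected class contains only free points. Raising its value by one would preserve the history but change the output, which is impossible. So every class contains a fixed point, and the history determines $\sigma$.

Now count the histories with at most $Q$ I/Os. First reads of the input blocks reveal their internal orders, for which there are at most $(2B)^{N'}$ possibilities in total. The internal order of any other block is already known. A block of known order can be merged with the resident points in at most $\binom{2M+B}B\le(9m)^B$ ways. Hence $h^{N'}\le(2B)^{N'}(9m)^{BQ}$, which gives the bound. ∎

*Proof of Theorem 1(b).* Lemmas 15 and 13 give the first two terms of $\beta_f$. If $B\ge\sqrt H$, then $f^*(\min\{H,B\})\ge f^*(H)-1$, and Lemma 14 gives the third term. Otherwise $\log_m\frac HB\ge\frac12\log_mH\ge\frac12\log_mf^*(H)$, so the first term covers the third. The largest of the three lower bounds is $\Omega(n\beta_f)$. ∎

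### 4.7 Proof of Lemma 6

The argument resembles Vitushkin's bound on the number of grid cubes that meet a set (see [10]). We use simplices instead of cubes, so that every coordinate we fix lands on the grid itself. Assume $d\ge1$ and $r<1$, and for $a\in Z$ let
$$S_a=\Big\{a+\delta:\ \delta\ge0,\ \sum_j\delta_j=r\Big\}.$$

A part is open if every value that it requires to vanish is the zero polynomial. So the parts that are not open lie in the zero set of a single nonzero polynomial. This polynomial vanishes identically on only finitely many hyperplanes $\sum_jz_j=\text{const}$. After decreasing $r$ slightly, every $S_a$ therefore meets an open part.

For each $a$, choose a point $a+\delta\in S_a$ in an open part $U$ such that the support $I$ of $\delta$ is as small as possible. Consider the flat
$$\Lambda=\Big\{z:\ z_j=a_j\text{ for }j\notin I,\quad\sum_{j\in I}z_j=r+\sum_{j\in I}a_j\Big\}.$$
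The set $S_a\cap\Lambda$ is a face of $S_a$ that spans $\Lambda$. Points on its relative boundary have smaller support, so they are not in $U$. The component of $U\cap\Lambda$ containing $a+\delta$ is thus trapped inside this face. Rounding down any point of the component gives $a$.

Hence $a$ is determined by the set $I$, the entries $a_j$ for $j\notin I$, the integer $\sum_{j\in I}a_j\le kd$, the part $U$, and a component of $U\cap\Lambda$. Introduce one variable for each step of the program defining $U$. By Lemma 3, $U\cap\Lambda$ has at most $(4\Delta)^{d+2T}$ components.

Let $q$ be the minimum of $|I|$ over all $a\in Z$. Then
$$(k/2)^d\le|Z|\le2^d\cdot k^{d-q}\cdot kd\cdot3^T(4\Delta)^{d+2T}.$$
Therefore $(q-1)\log k=O(T+d)$. ∎
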